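# Asynchronous Black Hole Search in Directed Graphs with a Bounded Number of Agents

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the exploration of an unknown directed network by mobile agents when some vertices, called black holes, destroy every agent that enters them. In an undirected network an agent can cross an edge and return at once to certify it, so a small team suffices. In a directed network this is impossible, and $2^\Delta$ agents can be necessary when $\Delta$ arcs lead to black holes [Czyzowicz *et al.* '09]. The same authors asked whether any number of agents depending only on $\Delta$ is always enough. The answer is yes if the agents share a clock [Kosowski *et al.* '11]. As far as we know, the question has remained open for asynchronous agents, who cannot tell a destroyed colleague from a slow one.

We answer it in the affirmative. There is a function $T$ such that $T(\Delta)$ deterministic asynchronous agents, communicating through whiteboards, find all arcs leading to black holes in any network whose safe part is strongly connected, however large it is. No agent ever waits for news from another, and a team of $O((q+1)\,T(\Delta))$ agents also tolerates $q$ crashes. Our function $T$ is a tower of height $O(\Delta)$. The agents know $\Delta$ and the number of safe vertices, and we explain why neither assumption can be dropped.

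## 1 Introduction

A faulty or hostile host in a network may discard every mobile agent sent to it without leaving a trace. Such a host is called a *black hole*. It can be located only by sending agents towards it, so some agents must be sacrificed. The size of the team is therefore the main measure of a search algorithm. This problem has been studied for many topologies, means of communication and timing assumptions [3–8, 10].

In undirected networks the basic tool is the *cautious walk* [5, 6]. An agent marks an edge as dangerous, crosses it, and immediately comes back to remove the mark. The other agents avoid marked edges, so each dangerous edge destroys at most one agent. In a directed network the way back may itself be unexplored and dangerous. A safe arc can then stay marked for ever, and sooner or later someone has to take a marked arc. Czyzowicz, Dobrev, Královič, Miklík and Pardubská [3] showed that this raises the required number of agents to at least $2^\Delta$.

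We define the problem below and give the details of the model in Section 2.

**Definition 1.** Let $G$ be a directed graph in which every vertex is either *safe* or a *black hole*, and whose $n$ safe vertices induce a strongly connected subgraph. An arc from a safe vertex to a black hole is *black*. Let $\Delta\ge 1$ be the number of black arcs. A team of agents starts at a safe vertex, knowing $n$ and $\Delta$ but nothing else about $G$. The team solves *black hole search* if in every execution at least one agent halts, and every agent that halts outputs a correct map of the safe subgraph together with the black arcs.

Czyzowicz *et al.* asked whether the team size can be bounded by a function of $\Delta$ alone. Kosowski, Navarra and Pinotti [9] proved that $O(\Delta 2^\Delta)$ *synchronous* agents suffice. They also showed that timing matters: for $\Delta=2$, four synchronous agents are always enough, whereas asynchronous agents may need to be at least five. We are not aware of any earlier bound independent of $n$ for asynchronous agents and general $\Delta$.

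Our main contribution is such a bound. Let $R_0$ be the smallest power of two that is at least $32\Delta$, and put

$$R_{t+1}=2^{R_t^3},\qquad T(\Delta)=R_\Delta .$$

**Theorem 1.** *There is a deterministic algorithm with which $T(\Delta)$ asynchronous agents solve black hole search in every directed graph with $\Delta$ black arcs. For fixed $\Delta$, they make $O(mn^2)$ moves in total, where $m$ is the number of arcs.*

We derive this from a stronger statement, which says that a fixed fraction of a large team always stays out of the black holes.

**Theorem 2.** *Run the same algorithm with $N\ge T(\Delta)$ agents, where $N$ is a power of two. In every execution, even one in which agents crash, at least $N/T(\Delta)$ agents never take a black arc. Every agent that neither crashes nor takes a black arc halts with the correct output. Hence the team tolerates any number of crashes smaller than $N/T(\Delta)$.*

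Theorem 1 settles the existence of a bound. It does not determine the right bound, since $T(\Delta)$ is far above $2^\Delta$. The knowledge assumed in Definition 1 is necessary: if either $n$ or $\Delta$ is uncertain by one, no asynchronous team succeeds (see Section 5).

### 1.1 Related works

Dobrev, Flocchini, Prencipe and Santoro introduced black hole search for asynchronous rings [6]. They then treated arbitrary undirected networks [5], where the number of agents needed without a map is governed by the degree, and two agents suffice with a map. Flocchini, Ilcinkas and Santoro [7] showed that, given a map, pebbles can replace whiteboards. For synchronous agents with a map the question is how to minimize the search time. Klasing *et al.* [8] gave hardness and approximation results for it. The problem has also been studied in dynamic networks [4]. Markou and Shi [10] survey the area.

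The closest works to ours are the two papers on directed graphs mentioned above. The lower bound $2^\Delta$ of [3] holds even for synchronous agents. That paper also shows that $2\Delta+1$ agents suffice in planar graphs when the agents have access to a planar embedding. The upper bound of [9] needs no structural assumption, but it relies on a common clock, which lets an agent conclude after a long enough wait that another agent has been destroyed. We use neither a clock nor any restriction on the graph.

We borrow one device from shared-memory computing. Our agents reread a set of whiteboards until nothing changes, as in the double collect used for atomic snapshots by Afek *et al.* [1]. In the analysis we pass through a sequence of scales until a monotone quantity almost stops growing. This is a standard pigeonhole argument, familiar for instance from strong regularity lemmas [2]. Our proofs do not depend on any of the cited results.

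### 1.2 Our technique

Suppose the agents write down everything they know wherever they go. Each agent then holds a partial map. It can walk safely to a sink strongly connected component of this map and read all the whiteboards there. Unless the map is complete, at least one unexplored arc leaving a vertex of this component is safe. The whole problem is to decide which unexplored arc to take.

The natural rule is to take the arc used by the fewest agents so far. The following scenario shows what can go wrong. One half $A$ of the team has taken a safe arc $g$, and the other half $B$ has taken a safe arc $g'$. Now $B$ reaches a component whose only unexplored arcs are $g$ and an untouched black arc. To balance the counts, all of $B$ takes the black arc. Meanwhile $A$ meets the same fate next to $g'$. The mistake was to let $A$ stand in for $B$ on the arc $g$, although $A$ left without knowing what $B$ knew.

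It does not help to reset the counts whenever there is news. News can arrive again and again, and every reset sends a constant fraction of the surviving agents into the same black arc. So old departures must lose their weight, but only gradually.

We measure progress by the number $s$ of agents known to have visited the current component. This number is at most the team size $N$, whatever the size of the graph. Every arc carries *slots*. At level $\ell$ there are $2^\ell$ of them, evenly spaced in $[0,N)$. An agent may use only slots lying below $s$, and it takes an arc with a free slot of the lowest level. Few agents can be lost at low levels, because there are few such slots. If an agent is lost at a high level, then many slots just below $s$ are already occupied on a safe arc. Their occupants had heard from almost all visitors of the component.

This gives the Escape Lemma. Given any sizeable set of visitors of a suitably chosen component, many agents leave it with the knowledge of one of these visitors. If those agents are lost in turn, they pass this knowledge on to a further group. The knowledge that accumulates in this way forces each successive group to be lost on a new black arc, and there are only $\Delta$ black arcs.

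### Organization of the paper

Section 2 describes the model and the information that the agents exchange. Section 3 introduces the inspection of a sink component and proves the Nesting Lemma. Section 4 presents the algorithm and its analysis. Section 5 shows that our assumptions on initial knowledge are needed.

## 2 Preliminaries

**Model:** Loops and parallel arcs are allowed, and we ignore arcs leaving black holes. An arc that is not black is *safe*. Vertices have no names, but the outgoing arcs of each vertex are numbered. Every safe vertex has an initially empty whiteboard. In one atomic *access*, an agent reads the whiteboard of its current vertex, computes, and writes to it. Moves and the pauses between actions take finite but arbitrary time. A *crash* stops an agent for ever, at a moment outside an access. Crashes occur only in Theorem 2.

The agents know the team size $N$ and have identifiers $1,\dots,N$. An anonymous team can obtain identifiers from a counter at the starting vertex. The first agent to access a vertex gives it a unique name, formed from its identifier and a private counter. An arc is named by its tail and its number.

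### 2.1 Records and maps

Each agent has a private *notebook*. Notebooks and whiteboards hold sets of records of four kinds:

- $\mathrm{vertex}(v,k)$: vertex $v$ has out-degree $k$.
- $\mathrm{visit}(x,v)$: agent $x$ has been at $v$.
- $\mathrm{head}(a,v)$: arc $a$ leads to $v$.
- $\mathrm{claim}(x,a,\sigma)$: agent $x$ has occupied slot $\sigma$ of arc $a$ (see Section 4.1).

Every access of an agent $x$ at a vertex $v$ begins with an *exchange*. The agent adds the vertex record of $v$ and $\mathrm{visit}(x,v)$ to its notebook. If it has just arrived along an arc $a$, it also adds $\mathrm{head}(a,v)$. It then replaces both the notebook and the whiteboard by their union. A claim record is created only directly after an exchange, within the same access, and is written to both places. An agent accesses every vertex at which it arrives. Records are never erased.

**Notations:** A *knowledge set* is the content of a notebook or whiteboard at some moment, not in the middle of an exchange. For a knowledge set $K$ we use the following.

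- $G_K$: the graph formed by the vertex and head records of $K$. It is a subgraph of the safe subgraph.
- *Open arc* of $K$: an arc whose tail lies in $G_K$ and which has no head record in $K$. Every black arc with its tail in $G_K$ is open.
- *Sink component* of $K$: the vertex set of a strongly connected component of $G_K$ that no arc of $G_K$ leaves.
- $S(K,C)$: the set of agents $y$ with $\mathrm{visit}(y,v)\in K$ for some $v\in C$.
- $K$ is *complete* if $G_K$ has $n$ vertices and $K$ has exactly $\Delta$ open arcs. The open arcs are then precisely the black arcs.

Logarithms are to base two. After an exchange, the notebook of an agent contains the entire route that it has walked.

**Observation 2.1.** *Let $K$ be a knowledge set.*

1. *If $\mathrm{visit}(y,v)\in K$, then $K$ contains the notebook that $y$ had just after its first exchange at $v$.*
2. *If $K$ contains a claim record, then it contains the notebook that the claimant had when it created that record.*

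*Proof.* When the record first appears, it is held by one notebook and one whiteboard, and both have the stated property. Afterwards it reaches a new holder only through a union with the whole content of an old holder. ∎

## 3 Sink Components of the Known Map

### 3.1 Inspecting a sink component

We first check that a sink component always offers a safe way to continue.

**Lemma 3.1.** *If $K$ is not complete and $C$ is a sink component of $K$, then some safe open arc of $K$ has its tail in $C$.*

*Proof.* Suppose $C$ is not the set of all safe vertices. By strong connectivity some safe arc leaves $C$. It is not in $G_K$, because $C$ is a sink component, so it is open.

Otherwise $G_K$ has $n$ vertices and all $\Delta$ black arcs are open. As $K$ is not complete, there is another open arc. It is safe, and its tail lies in $C$. ∎

Let an agent have notebook $K$. Let $C$ be a sink component of $K$ reachable in $G_K$ from its position, and let $w\in C$. The procedure $\mathrm{Inspect}(K,C,w)$ follows a walk in $G_K$ that passes through all vertices of $C$ and ends at $w$. It performs an exchange at every vertex of the walk, including the first. It *fails*, and stops, as soon as the notebook differs from $K$ after an exchange. If this never happens, it *succeeds*.

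### 3.2 Nesting Lemma

Different agents may hold very different maps. Nevertheless, the components that they inspect successfully cannot cross.

**Lemma 3.2 (Nesting Lemma).** *Suppose $\mathrm{Inspect}(K,C,w)$ and $\mathrm{Inspect}(K',C',w')$ both succeed and $C\cap C'\neq\emptyset$. Then $K\subseteq K'$ or $K'\subseteq K$. If $K\subseteq K'$, then $C\subseteq C'$ and $S(K,C)\subseteq S(K',C')$.*

*Proof.* Take $v\in C\cap C'$. The whiteboard of $v$ equals $K$ at one moment and $K'$ at another. Since it only grows, the two sets are comparable.

Let $K\subseteq K'$. Then $C$ is strongly connected in $G_{K'}$ and meets the strongly connected component $C'$, so $C\subseteq C'$. The last inclusion follows from the definition of $S$. ∎

## 4 Searching with a Bounded Team

Throughout this section $N\ge T(\Delta)$ is a power of two.

### 4.1 Description of the algorithm

A *slot* is a pair $(\ell,i)$ of integers with $\ell\ge0$ and $0\le i<2^\ell$. Its *level* is $\ell$ and its *position* is $iN/2^\ell$. A slot $\sigma$ is *free on $a$ in $K$* if $K$ has no record $\mathrm{claim}(\cdot,a,\sigma)$.

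> **Algorithm 1** (code for agent $x$)
>
> Perform an exchange at the starting vertex. Then repeat the following round.
>
> 1. Let $K$ be the notebook. If $K$ is complete, output $G_K$ and the open arcs, and halt.
> 2. Choose a sink component $C$ of $K$ reachable in $G_K$ from the current vertex. Let $s=|S(K,C)|$.
> 3. Consider the pairs $(a,\sigma)$ in which $a$ is an open arc of $K$ with its tail in $C$, and $\sigma$ is a slot of position less than $s$ that is free on $a$ in $K$. Choose a pair for which $\sigma=(\ell,i)$ is lexicographically smallest.
> 4. Run $\mathrm{Inspect}(K,C,\mathrm{tail}(a))$. If it fails, start a new round.
> 5. Within the last access of the inspection, write $\mathrm{claim}(x,a,\sigma)$. Take the arc $a$, and perform an exchange at its head.

Step 3 is well defined. A suitable arc exists by Lemma 3.1. Moreover $s\ge1$, because a vertex record is always accompanied by a visit record for that vertex. So all the infinitely many slots $(\ell,0)$ have position less than $s$.

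### 4.2 Correctness proof

We begin with termination, which does not depend on the behaviour of the other agents.

**Lemma 4.1.** *An agent claims each arc at most once and executes $O(Nm)$ rounds. If it neither crashes nor takes a black arc, it halts with the correct output.*

*Proof.* An agent that claims an arc and then starts another round has a head record for that arc, so the arc is no longer open for it. Hence at most $Nm$ claim records are ever created. There are at most $n+Nn+m$ other records, and $m\ge n$. Every finished round either enlarges the notebook or halts. The output is correct by the definition of a complete knowledge set. ∎

It remains to show that enough agents avoid the black arcs. Fix an execution. A *decision* $d$ is a round in which a claim is written. We denote its notebook, component and arc by $K_d$, $C_d$ and $a_d$, and the level of its slot by $\ell_d$. We put $S_d=S(K_d,C_d)$ and $s_d=|S_d|$. The agent making $d$ belongs to $S_d$, since it has inspected $C_d$ successfully.

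We write $d\preceq d'$ if $C_d\cap C_{d'}\ne\emptyset$ and $K_d\subseteq K_{d'}$. By the Nesting Lemma, any two decisions with intersecting components are comparable, and

$$d\preceq d'\quad\Longrightarrow\quad C_d\subseteq C_{d'}\ \text{ and }\ S_d\subseteq S_{d'}.$$

In particular $\preceq$ is transitive. We write $d\prec d'$ if $d\preceq d'$ and $K_d\ne K_{d'}$.

**Lemma 4.2.** *The following hold.*

1. *If $K_d$ contains the claim of a decision $u$ and $\mathrm{tail}(a_u)\in C_d$, then $u\preceq d$.*
2. *If $u$ and $d$ claim the same arc and $u$ does so first, then $u\preceq d$ and their slots differ.*
3. *Let $a$ be an open arc of $K_d$ with its tail in $C_d$. Every slot of level less than $\ell_d$ and position less than $s_d$ is claimed on $a$ in $K_d$.*

*Proof.* In part 1, Observation 2.1 gives $K_u\subseteq K_d$, and both components contain $\mathrm{tail}(a_u)$.

In part 2, the claim of $u$ is on the whiteboard at the last exchange of the inspection in $d$. That inspection succeeds, so the claim lies in $K_d$. Thus its slot is not free, and part 1 applies.

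Part 3 follows from the choice in Step 3. ∎

A decision is *fatal* if its arc is black. An agent is *lost* if it makes a fatal decision. For a lost agent $x$ we denote this decision, which is its last, by $\varphi(x)$. We argue by contradiction and assume the following until the end of Section 4.4.

**Assumption 1.** *Fewer than $N/R_\Delta$ agents are not lost.*

### 4.3 Escape Lemma

Put $M_t=N/R_t$ for $0\le t\le\Delta$. These numbers are powers of two, and $M_0>M_1>\dots>M_\Delta\ge1$.

**Definition 2.** Let $0\le t<\Delta$. A fatal decision $d$ is *$t$-stable* if the following holds for every $Y\subseteq S_d$ with $|Y|\ge M_t$. There is a set $X$ of $2M_{t+1}$ agents, all lost on the same black arc, such that every $x\in X$ satisfies:

- **(E1)** $x$ has made a decision $u(x)\preceq d$ with $S_{u(x)}\cap Y\neq\emptyset$;
- **(E2)** $C_{\varphi(x)}\cap C_d=\emptyset$.

In words, the agents of $X$ have heard from a member of $Y$ and are lost outside $C_d$.

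**Lemma 4.3 (Escape Lemma).** *Let $0\le t<\Delta$, and let $W$ be a set of $2M_t$ agents lost on the same black arc. There are a $t$-stable decision $d$ and a set $W'\subseteq W$ of size $M_t$ such that $\varphi(y)\preceq d$ for every $y\in W'$. In particular $W'\subseteq S_d$.*

*Proof.* Write $R=R_t$ and $M=M_t$. For $0\le j\le 2R^2$ define the integer $\lambda_j$ by

$$2^{\lambda_j}=M/R^{2j}.$$

Since $R\ge32$, we have $R\ge5\log R$, and so $R_{t+1}\ge R^{5R^2}\ge R^{4R^2+3}$. Therefore

$$2^{\lambda_j}\ \ge\ N/R^{4R^2+1}\ \ge\ R^2M_{t+1}\ \ge\ R^2\qquad(0\le j\le 2R^2).\tag{1}$$

**Choice of $d$:** Order $W$ by the time at which its members claim the black arc, and let $W'$ consist of the first $M$. The last $M$ use distinct slots by Lemma 4.2(2). Only $M-1$ slots have level less than $\lambda_0$. So the fatal decision $d^*$ of one of the last $M$ agents has level at least $\lambda_0$. By Lemma 4.2(2), $\varphi(y)\preceq d^*$ for all $y\in W'$.

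Let $\mathcal D$ be the set of fatal decisions $f$ with $d^*\preceq f$. Their components all contain $C_{d^*}$, so any two of them are comparable. Let $d_j$ be a largest member of $\mathcal D$, under $\preceq$, among those of level at least $\lambda_j$. Then

$$d^*\preceq d_0\preceq d_1\preceq\dots\preceq d_{2R^2}.$$

In this sequence, the set of black arcs with their tail in the component grows at most $\Delta$ times. The number $s_{d_j}$ increases by more than $N/R^2$ fewer than $R^2$ times. As $\Delta+R^2<2R^2$, there is an index $j<2R^2$ such that

- (i) $C_{d_j}$ and $C_{d_{j+1}}$ contain the tails of the same black arcs, and
- (ii) $s_{d_{j+1}}\le s_{d_j}+N/R^2$.

Set $d=d_j$, $\lambda=\lambda_j$ and $\mu=2^{\lambda_{j+1}}=2^\lambda/R^2$. We have $\varphi(y)\preceq d$ for all $y\in W'$, so only the stability of $d$ remains to be proved.

**Claim 4.1.** *At most $2\Delta\mu$ fatal decisions $f$ satisfy $d\prec f$.*

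*Proof.* Such an $f$ belongs to $\mathcal D$, so $\ell_f<\lambda$ by the choice of $d$. Each slot of each black arc is used at most once. We count the possible slots in two cases.

*Case 1: $\ell_f<\lambda_{j+1}$.* Each black arc has fewer than $\mu$ slots of these levels.

*Case 2: $\lambda_{j+1}\le\ell_f<\lambda$.* Then $f\preceq d_{j+1}$. By (i) the tail of $a_f$ lies in $C_d$, and since $a_f$ is black it is open in $K_d$. We have $\ell_f<\lambda\le\ell_d$. By Lemma 4.2(3), all slots of level $\ell_f$ and position less than $s_d$ are claimed on $a_f$ in $K_d$, and hence in $K_f$. So the slot of $f$ has position at least $s_d$.

This position is also less than $s_f$, which is at most $s_d+N/R^2$ by (ii). For $\ell\ge\lambda_{j+1}$ the number $2^\ell/R^2$ is an integer by (1). Hence the interval $[s_d,\,s_d+N/R^2)$ contains at most $2^\ell/R^2$ positions of level $\ell$. Summing over $\lambda_{j+1}\le \ell<\lambda$ gives fewer than $\mu$ slots on each black arc. ∎

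**Stability of $d$:** Let $Y\subseteq S_d$ with $|Y|\ge M$. By Lemma 3.1, some safe arc $g$ with its tail in $C_d$ is open in $K_d$. The interval $[s_d-M,\,s_d)$ lies in $[0,N)$. The number of positions of level $\lambda-1$ in it is

$$M\cdot\frac{2^{\lambda-1}}{N}=\frac{R\mu}{2}\ \ge\ 16\Delta\mu .$$

By Lemma 4.2(3), all these slots are claimed on $g$ in $K_d$. By Lemma 4.1, the claimants are distinct.

Let $x$ be one of them, and let $u(x)$ be its decision on $g$. Lemma 4.2(1) gives $u(x)\preceq d$, so $S_{u(x)}\subseteq S_d$. The position of its slot is less than $s_{u(x)}$, so $s_{u(x)}>s_d-M$. Thus $S_{u(x)}$ misses fewer than $M$ members of $S_d$, and it must meet $Y$. This proves (E1).

Suppose $x$ is lost. It has crossed $g$ before its fatal decision, so $K_{\varphi(x)}$ has a head record for $g$, whereas $K_d$ does not. If $C_{\varphi(x)}$ meets $C_d$, the Nesting Lemma therefore gives $d\prec\varphi(x)$. By Claim 4.1 this happens for at most $2\Delta\mu$ claimants.

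By Assumption 1 and (1), fewer than $M_\Delta\le M_{t+1}\le\mu$ claimants are not lost. So at least $13\Delta\mu$ claimants are lost and satisfy (E2). At least $13\mu\ge2M_{t+1}$ of them are lost on the same black arc. ∎

### 4.4 Bound on the number of lost agents

We now apply the Escape Lemma repeatedly, keeping track of what the escaping agents know. Let $C_1,\dots,C_i$ be sets of vertices. We say that a decision $u$ *links* $C_1,\dots,C_i$ if $\mathrm{tail}(a_u)\in C_i$ and $G_{K_u}$ contains a walk that meets $C_1,\dots,C_i$ in this order and ends at $\mathrm{tail}(a_u)$.

**Definition 3.** Let $0\le t<\Delta$. A *relay of order $t$* is a nonempty sequence $(d_1,Y_1),\dots,(d_h,Y_h)$ of fatal decisions and sets of agents with the following properties, where $C_i=C_{d_i}$.

- **(P1)** The sets $C_1,\dots,C_h$ are pairwise disjoint, and their union contains the tails of at least $t+1$ black arcs.
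- **(P2)** $Y_i\subseteq S_{d_i}$ and $|Y_i|\ge M_t$ for every $i$, and $d_h$ is $t$-stable.
- **(P3)** For $i\ge2$, every $y\in Y_i$ has made a decision $u$ that links $C_1,\dots,C_{i-1}$ and satisfies $K_u\subseteq K_{d_i}$.

**Lemma 4.4.** *If there is a relay of order $t$, then $t+1<\Delta$ and there is a relay of order $t+1$.*

*Proof.* Apply the stability of $d_h$ to the set $Y_h$. We obtain a set $X$ of $2M_{t+1}$ agents lost on a black arc $e$, and decisions $u(x)$ for $x\in X$.

**Claim 4.2.** *For every $x\in X$, the decision $u(x)$ links $C_1,\dots,C_h$.*

*Proof.* By (E1), $\mathrm{tail}(a_{u(x)})\in C_{u(x)}\subseteq C_h$. This proves the claim when $h=1$.

Let $h\ge2$. By (E1) there are $y\in Y_h$ and $v\in C_{u(x)}$ with $\mathrm{visit}(y,v)\in K_{u(x)}$. Let $u$ be the decision of $y$ given by (P3).

Suppose $y$ had been at $v$ before writing the claim of $u$. Then $K_u$, and hence $K_{d_h}$, would contain its route from $v\in C_h$ to $\mathrm{tail}(a_u)\in C_{h-1}$. This is impossible, because $C_h$ is a sink component of $K_{d_h}$ and is disjoint from $C_{h-1}$.

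So the first exchange of $y$ at $v$ comes after $u$. By Observation 2.1, $K_{u(x)}$ contains $K_u$ and the route of $y$ from $\mathrm{tail}(a_u)$ to $v$. Follow the walk by which $u$ links $C_1,\dots,C_{h-1}$, then this route, and then a path from $v$ to $\mathrm{tail}(a_{u(x)})$ inside $C_{u(x)}$. This is the required walk. ∎

**Claim 4.3.** *For every $x\in X$, the set $C_{\varphi(x)}$ is disjoint from $C_1,\dots,C_h$.*

*Proof.* For $C_h$ this is (E2). Suppose $C_{\varphi(x)}$ meets $C_i$ for some $i<h$. Then $\varphi(x)$ and $d_i$ are comparable. Let $f$ be the larger of the two, so that $C_i\subseteq C_f$ and $K_{u(x)}\subseteq K_{\varphi(x)}\subseteq K_f$.

By Claim 4.2, $G_{K_f}$ has a walk from $C_i$ to $C_h$. This walk cannot leave the sink component $C_f$, so $C_f$ meets $C_h$. But $C_f$ is either $C_i$ or $C_{\varphi(x)}$, and both are disjoint from $C_h$. ∎

By Claim 4.3, the tail of $e$ lies outside $C_1\cup\dots\cup C_h$. Together with (P1) this gives at least $t+2$ black arcs, so $t+1<\Delta$.

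We may therefore apply the Escape Lemma to $X$, with $t+1$ in place of $t$. It gives a $(t+1)$-stable decision $d'$ and a set $Y'\subseteq X$ of size $M_{t+1}$ with $\varphi(y)\preceq d'$ for all $y\in Y'$. Consequently

$$Y'\subseteq S_{d'},\qquad \mathrm{tail}(e)\in C_{d'},\qquad K_{u(y)}\subseteq K_{d'}\ \text{ for all }y\in Y'.\tag{2}$$

In particular $C_{d'}$ is not contained in any $C_i$. By the Nesting Lemma,

$$C_{d'}\cap C_i\ne\emptyset\quad\Longrightarrow\quad d_i\preceq d'.\tag{3}$$

*Case 1: $C_{d'}$ meets none of $C_1,\dots,C_h$.* Append $(d',Y')$ to the relay. The union of the components gains the tail of $e$, which gives (P1). Properties (P2) and (P3) follow from the choice of $d'$, from (2) and from Claim 4.2.

*Case 2: $C_{d'}$ meets some $C_j$.* Take the smallest such $j$. By (3), $d_j\preceq d'$, so $C_j\subseteq C_{d'}$. By (2) and Claim 4.2, $G_{K_{d'}}$ contains a walk that starts in $C_j$ and meets $C_{j+1},\dots,C_h$. It stays inside the sink component $C_{d'}$. By (3) again, $C_{d'}$ contains all of $C_j,\dots,C_h$. Consider the sequence

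$$(d_1,Y_1),\dots,(d_{j-1},Y_{j-1}),(d',Y_j).$$

Its components are pairwise disjoint by the choice of $j$. Their union contains the old union and the tail of $e$, so (P1) holds. The decision $d'$ is $(t+1)$-stable. The remaining parts of (P2) and (P3) are inherited, because $S_{d_j}\subseteq S_{d'}$ and $K_{d_j}\subseteq K_{d'}$.

In both cases we have a relay of order $t+1$. ∎

*Proof of Theorem 2.* Under Assumption 1 at least $N/2$ agents are lost. So at least $N/(2\Delta)\ge2M_0$ agents are lost on one black arc. The Escape Lemma gives a $0$-stable decision $d_1$ and a set $Y_1\subseteq S_{d_1}$ of size $M_0$. The single pair $(d_1,Y_1)$ is a relay of order $0$.

Repeated use of Lemma 4.4 gives a relay of order $\Delta-1$. One more use gives $\Delta<\Delta$, a contradiction. Hence Assumption 1 is false, and at least $N/T(\Delta)$ agents never take a black arc. Lemma 4.1 completes the proof. ∎

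### 4.5 Complexity analysis

An inspection can use a walk made of $O(n)$ paths, each with fewer than $n$ arcs. By Lemma 4.1 the team therefore makes $O(N^2mn^2)$ moves.

An arc receives at most $N$ claims, so the slot $(\ell,i)$ chosen in Step 3 has $\ell,i\le N$. Each record then takes $O(\log(Nm))$ bits, and each notebook or whiteboard holds $O(Nm\log(Nm))$ bits. The local computation in a round is polynomial in $N$ and $m$.

Taking $N=T(\Delta)$ in Theorem 2 now proves Theorem 1.

## 5 Impossibility for a More General Model

The agents use the exact values of $n$ and $\Delta$ to decide when to stop. For completeness we show that both are needed. The proof is the usual argument that a slow arc looks like a black one, as in the undirected case [5, 6].

**Theorem 3.** *Let $\nu,\delta\ge1$. No asynchronous team of any size solves black hole search on all graphs with $n=\nu$ and $\Delta\in\{\delta,\delta+1\}$ without being told $\Delta$. Likewise, no such team solves it on all graphs with $\Delta=\delta$ and $n\in\{\nu,\nu+1\}$ without being told $n$.*

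*Proof.* For the first statement, take a graph $G$ with $\nu$ safe vertices and $\delta+1$ black arcs. Obtain $G'$ by redirecting one black arc $a$ to the starting vertex.

For the second, take $G$ with $\nu$ safe vertices and $\delta$ black arcs. Obtain $G'$ by redirecting a black arc $a$ to a new safe vertex, which has one arc to the starting vertex and one black arc.

In either case, run the algorithm on $G$ until an agent halts. It reports that $a$ is black. Use the same schedule on $G'$, delaying every agent that takes $a$ until after this moment. The same agent gives the same report, which is now wrong. ∎

## 6 Discussion

We have shown that the number of asynchronous agents needed to locate the black holes of a directed network does not depend on the size of the network. A common clock is therefore not required for a positive answer to the question of Czyzowicz *et al.* [3]. The same algorithm preserves a fixed fraction of a large team and tolerates crashes.

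The main remaining problem is quantitative. The known lower bound is $2^\Delta$, while our upper bound is a tower of height $O(\Delta)$. The tower comes from the choice of the index $j$ in the Escape Lemma, which costs one exponentiation for each black arc. We do not know whether an elementary bound holds, let alone $2^{O(\Delta)}$. A second problem concerns memory. Our whiteboards store entire maps, and it would be interesting to know whether a bounded team can manage with whiteboards of polylogarithmic size.
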